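\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate,tabularx,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\md}{\textsc{Metric Dimension}}
\newcommand{\minres}{\textsc{MinResolving}}
\newcommand{\paired}{\textsc{Paired Hitting}}
\newcommand{\NP}{\textsf{NP}}
\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\ext}{\mathsf{ext}}
\DeclareMathOperator{\pos}{\mathsf{pos}}
\newcommand{\problembox}[4]{\par\medskip\noindent
\begin{tabularx}{\textwidth}{@{\hspace{\parindent}}lX}
\multicolumn{2}{@{\hspace{\parindent}}l}{#1}\\
\textbf{Input:} & #2\\
\textbf{#3:} & #4
\end{tabularx}\par\medskip}

\title{Resolving sets in proper interval graphs, bipartite\\
permutation graphs, and graphs of bounded bandwidth}
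\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\md{} is \NP-complete on interval graphs and on permutation graphs. Foucaud, Mertzios, Naserasr, Parreau, and Valicov left open its complexity on proper interval graphs and on bipartite permutation graphs. We show that it is polynomial-time solvable on both classes, even with vertex weights. In fact, we construct in polynomial time an acyclic digraph whose source-to-sink paths are in bijection with the minimal resolving sets. These sets can therefore be counted in polynomial time and listed with linear delay after a polynomial preprocessing. In contrast, we prove that \md{} is \NP-complete on bipartite graphs of bounded bandwidth, which are subgraphs of proper interval graphs of bounded clique number. This settles a case left open by Galby, Khazaliya, Mc~Inerney, Sharma, and Tale.

\medskip\noindent\textbf{Keywords:} metric dimension, resolving sets, algorithmic enumeration, proper interval graphs, bipartite permutation graphs, bandwidth.

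\medskip\noindent\textbf{MSC codes:} 05C12, 05C30, 05C85, 68Q17.
\end{abstract}

\section{Introduction}

Locating the vertices of a graph by their distances to a few reference points is a basic task of metric graph theory, going back to Slater~\cite{Sla75} and to Harary and Melter~\cite{HM76}. A reference point acts at any distance, and so the task often stays hard on graph classes where local problems such as domination are easy. In this paper, we determine its complexity on three classical families of graphs whose vertices are arranged along a line.

A set $S$ of vertices of a graph $G$ is \emph{resolving} if no two vertices of $G$ have the same distances to all the members of $S$. The \md{} problem asks whether $G$ has a resolving set of size at most a given integer. It is \NP-complete~\cite{GJ79}, including on planar graphs~\cite{DPSL17} and split graphs~\cite{ELW15}. Polynomial-time algorithms are known for trees~\cite{Sla75,HM76}, outerplanar graphs~\cite{DPSL17}, cographs~\cite{ELW15}, and chain graphs~\cite{FHH15}. Foucaud et al.~\cite{FMN17} proved \NP-completeness on interval graphs and on permutation graphs, even of diameter two, and gave an algorithm for interval graphs that is fixed-parameter tractable in the solution size. They left open the two best-known subclasses, the second of which contains the chain graphs.

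\begin{question}\label{qu:proper}
Can \md{} be solved in polynomial time on proper interval graphs, and on bipartite permutation graphs?
\end{question}

Regarding structural parameters, the problem is fixed-parameter tractable in the max leaf number~\cite{Epp15} and in the treelength plus the maximum degree~\cite{BFGR17}. On the negative side, it is \textsf{W[1]}-hard in the pathwidth on graphs of bounded degree~\cite{BP21}, and \NP-hard on graphs of pathwidth $24$~\cite{LP22}. Recently, Benoit~\cite{Ben26} obtained \NP-hardness for treewidth two and pathwidth four; see also~\cite{COS26}. Bounded bandwidth is a stronger restriction than bounded pathwidth and bounded degree together, and a weaker one than bounded max leaf number. Its status is marked as open by Galby et al.~\cite[Figure~1]{GKM23}.

\begin{question}\label{qu:bandwidth}
Can \md{} be solved in polynomial time on graphs of bounded bandwidth?
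\end{question}

The two questions have a common starting point. By~\cite{BFGR17}, the problem is polynomial on proper interval graphs of bounded clique number. Question~\ref{qu:proper} removes the bound on the cliques. Question~\ref{qu:bandwidth} keeps it and passes to subgraphs, since the graphs of bandwidth at most $b$ are the subgraphs of proper interval graphs of clique number at most $b+1$~\cite{KS96}.

The enumeration version of the problem was introduced by Bergougnoux, Defrain, and Mc~Inerney~\cite{BDM24}.

\problembox{\minres}{A graph $G$.}{Output}{All inclusion-wise minimal resolving sets of $G$.}

They proved it equivalent to listing the minimal transversals of a hypergraph. By the recent lower bound of Kobayashi, Kurita, and Wasa~\cite{KKW26}, it thus has no total-polynomial-time algorithm on general graphs under the Exponential Time Hypothesis. They also showed that the associated extension problem is \NP-hard on split graphs. Their positive result on \minres{} is a linear-delay algorithm for cographs, which relies on both the clique-width and the diameter being bounded. Neither is bounded on the classes of Question~\ref{qu:proper}~\cite{GR00,BL03}.

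We answer Question~\ref{qu:proper} positively for both classes, with a single algorithm. It builds a polynomial-size digraph whose paths represent all the minimal resolving sets (Theorem~\ref{thm:dag}). From this digraph we solve weighted \md{}, the extension problem, and the counting of minimal resolving sets in polynomial time, and \minres{} with linear delay (Theorem~\ref{thm:main}). We then answer Question~\ref{qu:bandwidth} negatively, unless $\textsf{P}=\NP$ (Theorem~\ref{thm:bandwidth}).

As for the techniques, we start from the description of distances by leftmost and rightmost paths used in~\cite{FMN17}. A selected vertex cuts the vertex ordering along these two paths, and arbitrarily many paths may run side by side, which defeats a left-to-right dynamic program. Our main observation is that once two paths merge, the later cuts on the merged path are present in \emph{every} resolving set, and no longer need to be tracked. What remains is a partition of the vertices into segments, each constrained by at most two others. The dynamic program moves from one segment to the next, across the vertex ordering. Representing minimal solutions as paths of a digraph follows the approach of Golovach et al.~\cite{GHK18} for domination. For the hardness result, we borrow from Li and Pilipczuk~\cite{LP22} the encoding of a number by distances to three vertices. The new step is to stretch these three vertices into parallel paths that carry all the encoded numbers at once.

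\section{Preliminaries}\label{sec:prelims}

Graphs are undirected, connected, and have $n\geq 3$ vertices. A vertex $w$ \emph{distinguishes} $u$ and $v$ if $\dist(w,u)\neq\dist(w,v)$, and a set distinguishes them if one of its members does. The \emph{delay} of an enumeration algorithm is the largest time spent before the first output, between two outputs, or after the last one. The \emph{extension problem} for \minres{} asks, given disjoint vertex sets $A$ and $B$, for the existence of a minimal resolving set containing $A$ and avoiding $B$. A graph has \emph{bandwidth} at most $b$ if its vertices can be numbered $1,\dots,n$ so that adjacent vertices have numbers differing by at most $b$.

We use the following two results. The vertices of a proper interval graph can be ordered so that each closed neighborhood $N[v]$ is an interval whose endpoints are non-decreasing functions of $v$~\cite{LO93}. The two color classes of a connected bipartite permutation graph can be ordered so that each open neighborhood $N(v)$ is an interval of the other class, again with non-decreasing endpoints~\cite{SBS87}. These orderings can be found in polynomial time.

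Until the end of Section~\ref{sec:algo}, $G$ is a graph of one of these two kinds, with vertex set $V$. It has $p\in\{1,2\}$ ordered \emph{sides}: the set $V$ in the first case, and the two color classes in the second. We write $[\ell(v),r(v)]$ for $N[v]$ if $p=1$ and for $N(v)$ if $p=2$. Only vertices on a common side are compared, and $v-1$ and $v+1$ denote the vertices just below and just above $v$ on its side. Reversing the orders exchanges $\ell$ and $r$; this is the symmetry we refer to in proofs. For $k\geq 0$, let
\[
I_k(w):=[\ell^k(w),r^k(w)].
\]

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[(i)]
\item If $v$ is on the side of $r(u)$, then $v\leq r(u)$ if and only if $\ell(v)\leq u$.
\item $I_k(w)$ consists of the vertices $v$ with $\dist(w,v)\leq k$ and $\dist(w,v)\equiv k \pmod p$.
\item If $u$ is the largest vertex of its side, then so is $r(u)$. Otherwise, $r^p(u)>u$.
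\end{enumerate}
\end{lemma}

\begin{proof}
Adjacency is symmetric, so $\ell(r(u))\leq u$ and $v\leq r(\ell(v))$. Together with the monotonicity of $\ell$ and $r$, this gives (i).

By (i), $I_1(v)$ meets an interval $[a,b]$ if and only if $v\in[\ell(a),r(b)]$. By induction, $I_k(w)$ is the set of ends of the walks with $k$ steps from $w$, where a step may stay in place if $p=1$. This gives (ii).

The largest vertex of each side is $r(v)$ for some $v$, and the first part of (iii) follows by monotonicity. By (ii), we have $r^p(u)\geq u$. If equality holds, then $r^{kp}(u)=u$ for all $k$. As $G$ is connected, $I_{kp}(u)$ is the whole side of $u$ for large $k$, and so $u$ is its largest vertex.
\end{proof}

By (ii), $w$ distinguishes two vertices on the same side if and only if some $I_k(w)$ contains exactly one of them. Two vertices on different sides are distinguished by every vertex.

\section{Cuts and segments}\label{sec:structure}

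In this section, we characterize the resolving sets of $G$ by two conditions. The first involves at most four vertices of the set. The second is local with respect to a partition of $V$ into segments.

We begin with the first condition. A pair $u<v$ is \emph{far} if $r(u)<\ell(v)$. For $S\subseteq V$, let $\ext(S)$ consist of the smallest and the largest vertex of $S$ on each side that $S$ meets.

\begin{lemma}\label{lem:far}
A set $S$ distinguishes a far pair if and only if $\ext(S)$ does.
\end{lemma}

\begin{proof}
Let $u<v$ be far. It suffices to show that, on each side, the vertices equidistant from $u$ and $v$ form an interval. Let $w$ be at distance $k$ from both. As $I_1(u)$ and $I_1(v)$ are disjoint, $k\geq 2$. By Lemma~\ref{lem:basic}(i), $r(u)<\ell(v)$ gives $u<\ell^2(v)$, and hence
\[
w\geq \ell^k(v)\geq \ell^{k-2}(u)\geq \ell^{k-p}(u).
\]
Since $w\notin I_{k-p}(u)$, we get $w>r^{k-p}(u)$. Symmetrically, $w<\ell^{k-p}(v)$. Thus $I_{k-p}(u)$ and $I_{k-p}(v)$ are disjoint, and $k$ is the least integer for which $I_k(u)\cap I_k(v)$ has a vertex on the side of $w$. In particular, $k$ is the same for all the equidistant vertices of that side. These are then exactly the vertices of $I_k(u)\cap I_k(v)$ lying strictly between $r^{k-p}(u)$ and $\ell^{k-p}(v)$, which form an interval.
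\end{proof}

A \emph{gap} is a pair $\{u,u+1\}$. It lies \emph{between} $x$ and $y$ if $x\leq u<y$. Let
\[
R(u):=\{w: r^k(w)=u\text{ for some }k\geq 1\},\qquad
L(u):=\{w: \ell^k(w)=u\text{ for some }k\geq 1\}.
\]
We say that $S$ \emph{cuts} the gap $\{u,u+1\}$ if it meets $R(u)\cup L(u+1)$. Equivalently, some $I_k(w)$ with $w\in S$ and $k\geq1$ has largest vertex $u$ or smallest vertex $u+1$.

\begin{lemma}\label{lem:cuts}
A non-empty set $S$ is resolving if and only if
\begin{enumerate}[(a)]
\item $\ext(S)$ distinguishes every far pair, and
\item between any two vertices $u<v$ outside $S$ there is a gap cut by $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (a) is necessary by Lemma~\ref{lem:far}. If (b) fails for $u<v$, then every $I_k(w)$ with $w\in S$ and $k\geq 0$ contains both or neither of $u$ and $v$, so $S$ is not resolving.

Conversely, assume (a) and (b), and suppose that $S$ does not distinguish two vertices. They are outside $S$ and on the same side, say $u<v$. By (b), some $I_k(w)$ with $w\in S$ and $k\geq 1$ has its largest vertex in $[u,v-1]$ or its smallest vertex in $[u+1,v]$. This interval does not contain both $u$ and $v$. Hence it contains neither, and lies strictly between them. For $z\in I_{k-1}(w)$, we then have $u<\ell(z)$ and $r(z)<v$. By Lemma~\ref{lem:basic}(i), $r(u)<z<\ell(v)$. So the pair is far, which contradicts (a).
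\end{proof}

We now show that many gaps are cut automatically. The gap $\{u,u+1\}$ is \emph{$r$-free} if two distinct vertices of $R(u)$ have the same image under $r$. It is \emph{$\ell$-free} if two distinct vertices of $L(u+1)$ have the same image under $\ell$. It is \emph{free} if it is $r$-free or $\ell$-free, and \emph{active} otherwise. These notions do not depend on $S$.

\begin{lemma}\label{lem:free}
Suppose that between any two vertices $u<v$ outside $S$ there is a gap that is free or cut by $S$. Then $S$ cuts every free gap.
\end{lemma}

\begin{proof}
By symmetry, it is enough to show that $S$ meets $R(u)$ for every $r$-free gap $\{u,u+1\}$. We use induction on $|R(u)|$. As $r$ is monotone, $R(u)$ contains two consecutive vertices $a$ and $a+1$ with $r(a)=r(a+1)$. We are done if one of them is in $S$. Otherwise, the gap $\{a,a+1\}$ is free or cut by $S$.

The set $L(a+1)$ is empty. Indeed, $\ell(z)=a+1$ would give $z\leq r(a+1)=r(a)$, and then $\ell(z)\leq a$ by Lemma~\ref{lem:basic}(i). Consequently, $S$ meets $R(a)$ or the gap $\{a,a+1\}$ is $r$-free. We have $R(a)\subseteq R(u)$, and the inclusion is strict since $a\notin R(a)$ by Lemma~\ref{lem:basic}(iii). By induction, $S$ meets $R(a)$ in the second case too. Hence it meets $R(u)$.
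\end{proof}

It remains to understand the active gaps. Draw an arc from $u$ to $v$ whenever $r(u)=v$ and $\ell(v)=u$. Every vertex has at most one incoming and one outgoing arc. There is no directed cycle: by Lemma~\ref{lem:basic}(iii) and its symmetric version, each vertex of such a cycle would be both the largest and the smallest of its side, forcing $n\leq 2$. The arcs thus partition $V$ into directed paths, possibly with a single vertex, which we call \emph{segments}. A vertex \emph{precedes} (\emph{follows}, resp.) another if it comes strictly earlier (later, resp.) on the same segment. Along a segment, the vertices of each side appear in increasing order.

\begin{lemma}\label{lem:active}
If $\{u,u+1\}$ is active, then $R(u)$ is the set of vertices preceding $u$, and $L(u+1)$ is the set of vertices following $u+1$.
\end{lemma}

\begin{proof}
The vertices preceding $u$ clearly belong to $R(u)$. Let $v\in R(u)\cup\{u\}$ and suppose that $r(y)=v$. Then $\ell(v)\leq y$, so $v\leq r(\ell(v))\leq r(y)=v$. Both $y$ and $\ell(v)$ are therefore in $R(u)$ and have image $v$. As the gap is active, $y=\ell(v)$, and there is an arc from $y$ to $v$. By induction, every vertex of $R(u)$ precedes $u$. The second statement is symmetric.
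\end{proof}

Let $D$ be the digraph on the segments with an arc from $\sigma$ to $\tau$ if some active gap $\{u,u+1\}$ has $u\in\sigma$ and $u+1\in\tau$. Loops are allowed. The algorithm rests on the next lemma.

\begin{lemma}\label{lem:chain}
Every segment has at most one out-neighbor and at most one in-neighbor in~$D$.
\end{lemma}

\begin{proof}
Let $\{u,u+1\}$ and $\{v,v+1\}$ be active gaps such that $u$ precedes $v$. We show that $u+1$ and $v+1$ are on the same segment. Let $u=u_0,u_1,\dots,u_k=v$ be the part of the segment from $u$ to $v$. By Lemma~\ref{lem:basic}(iii), none of these vertices is the largest of its side.

Fix $1\leq j\leq k$. Since $\{v,v+1\}$ is not $r$-free, $u_{j-1}$ is the only preimage of $u_j$ under $r$. Hence
\[
r(u_{j-1})<u_j+1\leq r(u_{j-1}+1),
\]
and Lemma~\ref{lem:basic}(i) gives $\ell(u_j+1)=u_{j-1}+1$. It follows that $\ell^k(v+1)=u+1$, that is, $v+1\in L(u+1)$. As $\{u,u+1\}$ is active, $v+1$ follows $u+1$ by Lemma~\ref{lem:active}. This bounds the out-degrees, and the in-degrees are bounded by symmetry.
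\end{proof}

We can now state the local condition. With respect to a set $S$, a vertex $z$ is \emph{open above} if $\{z,z+1\}$ is an active gap and no vertex of $S$ precedes $z$. It is \emph{open below} if $\{z-1,z\}$ is an active gap and no vertex of $S$ follows $z$. We call $z$
\begin{itemize}
\item a \emph{start} if $z\notin S$ and $z$ is open above;
\item an \emph{end} if $z\notin S$ and $z$ is open below;
\item a \emph{relay} if $z\in S$ and $z$ is open both above and below.
\end{itemize}
These labels depend only on the intersection of $S$ with the segment of $z$, and a relay is the only vertex of $S$ on its segment. An interval $[u,v]$ with $u<v$ is \emph{bad} for $S$ if $u$ is a start, $v$ is an end, and all the vertices strictly between them are relays.

\begin{theorem}\label{thm:characterization}
A non-empty set $S$ is resolving if and only if $\ext(S)$ distinguishes every far pair and no interval is bad for $S$.
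\end{theorem}

\begin{proof}
By Lemma~\ref{lem:free}, condition (b) of Lemma~\ref{lem:cuts} fails if and only if there are vertices $u<v$ outside $S$ between which all the gaps are active and not cut. We may choose them so that every vertex strictly between them is in $S$. By Lemma~\ref{lem:active}, a gap $\{z,z+1\}$ is active and not cut precisely when $z$ is open above and $z+1$ is open below. Thus (b) fails if and only if there is a bad interval.
\end{proof}

\section{Proper interval and bipartite permutation graphs}\label{sec:algo}

In this section, we turn Theorem~\ref{thm:characterization} into an algorithm that builds the minimal resolving sets one segment at a time. We first bound the number of choices on a segment.

\begin{lemma}\label{lem:four}
A minimal resolving set has at most four vertices on each segment.
\end{lemma}

\begin{proof}
Let $S$ be resolving, let $\sigma$ be a segment, and suppose that some $z\in S\cap\sigma$ is not in $\ext(S\cap\sigma)$. Then $z$ is preceded and followed by vertices of $S$. Removing $z$ changes neither $\ext(S)$ nor the set of vertices that are open above or below, and $z$ itself is open in neither direction. So the starts, ends, and relays are unchanged, and $S\setminus\{z\}$ is resolving by Theorem~\ref{thm:characterization}.
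\end{proof}

By Lemma~\ref{lem:chain}, $D$ is a disjoint union of directed paths and cycles. List the segments as $\sigma_1,\dots,\sigma_m$, one component after the other, following the arcs within each component. Fix $1\leq i\leq m$, let $V_i:=\sigma_1\cup\dots\cup\sigma_i$, and let $\sigma_h$ be the first listed segment in the component of $\sigma_i$. Then every active gap $\{z,z+1\}$ satisfies
\begin{equation}\label{eq:boundary}
\begin{aligned}
z\in V_i\text{ and }z+1\notin V_i\ &\Longrightarrow\ z\in\sigma_i,\\
z\notin V_i\text{ and }z+1\in V_i\ &\Longrightarrow\ z+1\in\sigma_h.
\end{aligned}
\end{equation}

For $X\subseteq V_i$, let $x$ be the first vertex of $X$ on $\sigma_i$, and $y$ the last vertex of $X$ on $\sigma_h$. Either may be undefined. The \emph{summary} $s_i(X)$ consists of $\ext(X)$, $x$, $y$, and the truth values of the following statements about the labels with respect to $X$. A statement mentioning an undefined vertex is false.
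\begin{enumerate}[(S1)]
\item Some bad interval is contained in $V_i$.
\item Some interval $[u,x]\subseteq V_i$ with $u<x$ consists of the start $u$ and of relays.
\item Some interval $[y,v]\subseteq V_i$ with $y<v$ consists of relays and of the end $v$.
\item We have $y\leq x$, and $[y,x]$ is contained in $V_i$ and consists of relays.
\end{enumerate}

\begin{lemma}\label{lem:summary}
Let $X,X'\subseteq V_i$ satisfy $s_i(X)=s_i(X')$, and let $Y\subseteq V\setminus V_i$. Then $X\cup Y$ is resolving if and only if $X'\cup Y$ is.
\end{lemma}

\begin{proof}
We have $\ext(X\cup Y)=\ext(X'\cup Y)$, and in particular one set is empty only if the other is. By Theorem~\ref{thm:characterization}, it suffices to turn an interval $J=[u,v]$ that is bad for $X\cup Y$ into one that is bad for $X'\cup Y$. As $V_i$ is a union of segments, the labels inside $V_i$ do not depend on $Y$, and the labels outside $V_i$ depend only on $Y$.

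If $J\subseteq V_i$, we conclude by (S1). Otherwise, consider the maximal subintervals of $J$ contained in $V_i$. None of them contains both $u$ and $v$. Recall that all the gaps of $J$ are active.

Suppose that one of these subintervals is $[u,z]$. By~\eqref{eq:boundary}, $z\in\sigma_i$. If $z=u$, then $u$ precedes $x$ or $x$ is undefined, so $u$ is also a start for $X'$. If $z>u$, then $z$ is a relay, and hence $z=x$ and (S2) holds. We then replace $[u,x]$ by an interval $[u',x]$ witnessing (S2) for $X'$. A subinterval containing $v$ is treated symmetrically, using (S3).

Any other subinterval $[z',z]$ consists of relays, and $z'\in\sigma_h$ and $z\in\sigma_i$ by~\eqref{eq:boundary}. Hence it is $[y,x]$, and by (S4) it also consists of relays for $X'$. The interval obtained after the replacements is bad for $X'\cup Y$.
\end{proof}

To deal with minimality, we also record the effect of deleting one vertex. The \emph{signature} of $X\subseteq V_i$ is the pair
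\[
\bigl(s_i(X),\ \{s_i(X\setminus\{z\}):z\in X\}\bigr).
\]

\begin{lemma}\label{lem:signature}
There are $n^{O(1)}$ signatures. If $X,X'\subseteq V_i$ have the same signature and $Y\subseteq V\setminus V_i$, then $X\cup Y$ is a minimal resolving set if and only if $X'\cup Y$ is.
\end{lemma}

\begin{proof}
A summary lists at most six vertices and four truth values, so there are $O(n^6)$ summaries. Deleting a vertex that is not listed can change only the truth values. The second component of a signature therefore has at most $6+2^4$ elements, which proves the first claim.

The set $X\cup Y$ is a minimal resolving set if and only if it is resolving, no set $X\cup(Y\setminus\{z\})$ with $z\in Y$ is resolving, and no set $(X\setminus\{z\})\cup Y$ with $z\in X$ is resolving. By Lemma~\ref{lem:summary}, all three conditions are determined by $Y$ and the signature of $X$.
\end{proof}

\begin{theorem}\label{thm:dag}
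Given a proper interval graph or a bipartite permutation graph $G$, one can construct in polynomial time an acyclic multidigraph with a single source, whose arcs are labeled by sets of at most four vertices of $G$, and which has the following properties. Every source-to-sink path has at most $n$ arcs, and its labels are pairwise disjoint. Mapping each such path to the union of its labels is a bijection onto the minimal resolving sets of $G$.
\end{theorem}

\begin{proof}
The active gaps, the segments, the digraph $D$, and the signature of a given set are computable in polynomial time from their definitions. We build layers $0,\dots,m$, where the nodes of layer $i$ are subsets of $V_i$ with distinct signatures. Layer $0$ has the single node $\emptyset$.

To build layer $i$, consider every node $X$ of layer $i-1$ and every $Y\subseteq\sigma_i$ with $|Y|\leq 4$. If no node of layer $i$ has the signature of $X\cup Y$ yet, add $X\cup Y$ to this layer. Then draw an arc labeled $Y$ from $X$ to the node with that signature. By Lemma~\ref{lem:signature}, this takes polynomial time.

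Each sequence $Y_1,\dots,Y_i$ with $Y_j\subseteq\sigma_j$ and $|Y_j|\leq4$ labels exactly one path from the source. Let $X_i$ be its last node. We claim that, for all $Y\subseteq V\setminus V_i$, the set $Y_1\cup\dots\cup Y_i\cup Y$ is a minimal resolving set if and only if $X_i\cup Y$ is. This is trivial for $i=0$. For $i\geq 1$, the induction hypothesis lets us replace $Y_1\cup\dots\cup Y_{i-1}$ by $X_{i-1}$, and Lemma~\ref{lem:signature} lets us replace $X_{i-1}\cup Y_i$ by $X_i$.

Finally, keep only the nodes that can reach a node of layer $m$ which is a minimal resolving set. By the claim for $i=m$, the remaining source-to-sink paths correspond bijectively to the minimal resolving sets with at most four vertices on each segment. By Lemma~\ref{lem:four}, these are all the minimal resolving sets.
\end{proof}

This yields our main result.

\begin{theorem}\label{thm:main}
On proper interval graphs and on bipartite permutation graphs:
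\begin{enumerate}[(i)]
\item \md{} is polynomial-time solvable, even with non-negative vertex weights;
\item \minres{} can be solved in polynomial space with delay $O(n)$, after a polynomial-time preprocessing;
\item counting the minimal resolving sets, finding a largest one, and solving the extension problem all take polynomial time.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the digraph of Theorem~\ref{thm:dag}. With non-negative weights, some resolving set of minimum weight is minimal, so (i) is a shortest path computation. For (ii), we list the source-to-sink paths by depth-first search, which never meets a dead end. For (iii), we count these paths, or find one maximizing the total size of its labels. For the extension problem on $(A,B)$, we delete each arc into layer $i$ whose label meets $B$ or does not contain $A\cap\sigma_i$, and test whether layer $m$ is still reachable.
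\end{proof}

\section{Graphs of bounded bandwidth}\label{sec:bandwidth}

In this section, we prove that \md{} is \NP-complete on bipartite graphs of bounded bandwidth. We reduce from the following problem.

\problembox{\paired}{An integer $N$ in unary, disjoint pairs of integers from $\{2,\dots,N-1\}$, and intervals of $\{2,\dots,N-1\}$.}{Question}{Can one integer be chosen from each pair so that every interval contains a chosen integer?}

\begin{lemma}\label{lem:paired}
\paired{} is \NP-hard.
\end{lemma}

\begin{proof}
Satisfiability is \NP-hard on CNF formulas in which each variable occurs at most three times~\cite{Tov84}. By eliminating pure literals, we may assume that each variable occurs with both signs. Create a pair $\{t_o,f_o\}$ for each occurrence $o$. For each clause, make the integers $t_o$ of its occurrences consecutive, and add the interval they form. For each variable, make the two or three integers $f_o$ of its occurrences consecutive, with alternating signs, and add an interval for every two consecutive ones. A choice is a solution if and only if the occurrences $o$ with $t_o$ chosen meet every clause and include no two complementary occurrences. Such a choice exists if and only if the formula is satisfiable.
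\end{proof}

Fix an instance with at least one pair and one interval, and let $\rho:=2N$. We construct a graph $G_0$ with one \emph{station} for each pair and one for each interval. Every station has its own four \emph{poles} $a,b,c,z$, and three paths of length $\rho$, called \emph{arms}, from $z$ to $a$, $b$, and $c$. It also has one or two \emph{centers}, joined to poles by paths called \emph{legs}, and one \emph{critical pair} of vertices.
\begin{itemize}
\item The station of a pair has a center $w_q$ for each of the two integers $q$ of the pair. The legs from $w_q$ to $a,b,c,z$ have respective lengths
\[
\rho+2q,\qquad \rho,\qquad \rho+2(N-q),\qquad 2\rho.
\]
The critical pair consists of the two neighbors of $z$ on legs.
\item The station of an interval $[i,j]$ has one center $g$, with a pendant leaf. The legs from $g$ to $a,b,c$ have respective lengths
\[
2\rho-2i,\qquad 2\rho,\qquad 2\rho-2(N-j).
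\]
The critical pair consists of the leaf and the neighbor of $g$ on the leg to $b$.
\end{itemize}
The \emph{spider} of a center consists of the center, the inner vertices of its legs, and its leaf if it has one. We order the stations arbitrarily, and join the poles $a$ of consecutive stations by paths of length $4\rho$. The union of these paths is the \emph{$a$-rail}. We add a $b$-rail and a $c$-rail in the same way. This completes $G_0$.

All arms, legs, and connecting paths have even length, so $G_0$ is bipartite. Every leg has length between $\rho$ and $2\rho$. Hence, within a station, the poles $a,b,c$ are at distance $2\rho$ from each other and at distance $\rho$ from $z$, and every leg is a shortest path.

A vertex $x$ of the $s$-th station has \emph{position} $\pos(x):=4\rho(s-1)$, and positions increase by one along each edge of a rail. For $x$ in a station, let $x_a,x_b,x_c$ be its distances, within the station, to the poles $a,b,c$. Any other vertex is on a rail, and gets the same three values as the poles on that rail. The next lemma says that the rails transport these values unchanged.

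\begin{lemma}\label{lem:transport}
Distances in $G_0$ between vertices of one station are the same as within that station. Moreover, for every vertex $x$ and every pole $\pi\in\{a,b,c\}$ of any station,
\[
\dist(x,\pi)=|\pos(x)-\pos(\pi)|+x_\pi.
\]
\end{lemma}

\begin{proof}
Contract each rail to a vertex. The resulting graph $G^*$ consists of the stations glued along $a,b,c$. Since all the stations give the same distances between these three vertices, each station keeps its own distances in $G^*$. A path from $x$ to $y$ in $G_0$ has at least $|\pos(x)-\pos(y)|$ rail edges, and its other edges form a walk in $G^*$ between the images of $x$ and $y$. This proves the first statement and the lower bound in the second. For the upper bound, if $x$ is in a station, go to its copy of $\pi$ and follow the rail. Otherwise, follow the rail of $x$ to the station of $\pi$, and finish along the arms.
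\end{proof}

For a center $w_q$, let $C_q$ consist of $w_q$, the inner vertices of its leg to $z$, the first $q$ vertices after $w_q$ on its leg to $a$, and the first $N-q$ vertices after $w_q$ on its leg to $c$.

\begin{lemma}\label{lem:critical}
The following hold in $G_0$.
\begin{enumerate}[(i)]
\item The critical pair of the station of $\{q,q'\}$ is distinguished only by vertices of $C_q\cup C_{q'}$.
\item Let $g$ be the center of the station of $[i,j]$. A vertex $x$ outside the spider of $g$ distinguishes the critical pair of this station if and only if
\[
x_a-x_b\geq 2i\qquad\text{and}\qquad x_c-x_b\geq 2(N-j).
\]
Neither $g$ nor the inner vertices of its legs to $a$ and $c$ distinguish this pair.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), both vertices are neighbors of $z$ and $G_0$ is bipartite. So if $x$ distinguishes them, then some shortest path from $x$ to $z$ ends along a leg, say that of $w_q$. This path does not enter the spider of $w_q$ from a pole, as it would then spend at least $3\rho$ edges where an arm needs $\rho$. Thus $x$ is in the spider. If $x$ is at distance $t$ from $w_q$ on a leg of length $\lambda$ to $a$, $b$, or $c$, then $t+2\rho\leq\lambda-t+\rho$. This means $t\leq q$, $t\leq 0$, or $t\leq N-q$, respectively. Hence $x\in C_q$.

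In (ii), both vertices are neighbors of $g$. A vertex $x$ other than the leaf distinguishes them if and only if some shortest path from $x$ to $g$ ends along the leg from $b$. For $x$ outside the spider, by Lemma~\ref{lem:transport}, this happens exactly when $x_b+2\rho$ is at most both $x_a+2\rho-2i$ and $x_c+2\rho-2(N-j)$. The vertices in the last claim are at distance less than $2\rho$ from $g$, so their shortest paths to $g$ do not use that leg.
\end{proof}

A vertex of $G_0$ is \emph{idle} if it distinguishes no critical pair. In each station, let $f$ be the neighbor of $z$ on the arm to $b$.

\begin{lemma}\label{lem:idle}
The following vertices are idle: the vertices of the $a$-rail and the $c$-rail; the vertices of the arms to $a$ and $c$, including $z$; the vertices $f$; the centers $g$; and the vertices on legs to $a$ or $c$ that belong to no set $C_q$.
\end{lemma}

\begin{proof}
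None of these vertices is in a set $C_q$. Every interval $[i,j]$ has $i\geq2$ and $j\leq N-1$. By Lemma~\ref{lem:critical}, it is thus enough to check that each listed vertex $x$ has $x_a-x_b\leq 2$ or $x_c-x_b\leq 0$. This is clear for the rails, the arms, and $f$.

If $x$ is at distance $t\geq 0$ from $g$ on the leg to $a$, then $x_a\leq 2\rho-t\leq x_b$. If $x$ is at distance $t>q$ from $w_q$ on the leg to $a$, then $x_a=\rho+2q-t$ and $x_b=\min(\rho+t,\,x_a+2\rho)>x_a$. The same computations give $x_c\leq x_b$ on the legs to $c$.
\end{proof}

We obtain $G$ from $G_0$ by attaching a \emph{fork} to every idle vertex $x$, that is, a new neighbor of $x$ with two pendant leaves. This is a standard way to force a vertex into the solution~\cite{GKM23}. Let $k$ be the number of forks plus the number of pairs in the instance. Forks do not change the distances in $G_0$. A vertex in the fork of $x$ distinguishes two vertices of $G_0$ if and only if $x$ does.

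\begin{lemma}\label{lem:sound}
If $G$ has a resolving set of size at most $k$, then the instance of \paired{} has a solution.
\end{lemma}

\begin{proof}
Let $S$ be such a set. It contains a leaf of each fork, since the two leaves are distinguished by no other vertex. No vertex of a fork distinguishes a critical pair. So, by Lemma~\ref{lem:critical}(i), the remaining vertices of $S$ consist of exactly one vertex in $C_q\cup C_{q'}$ for each pair $\{q,q'\}$. We choose the integers $q$ for which $S$ meets $C_q$.

We claim that every $x\in C_q$ satisfies $x_a-x_b\leq 2q$ and $x_c-x_b\leq 2(N-q)$. Say that $x$ is at distance $t\geq0$ from $w_q$ on the leg to $\pi\in\{a,c,z\}$. If a shortest path from $x$ to $b$ goes through $w_q$, then $x_b=t+\rho$, while $x_a\leq t+\rho+2q$ and $x_c\leq t+\rho+2(N-q)$. Otherwise, it goes through $\pi$. As $\pi$ is at least as close to $a$ and to $c$ as it is to $b$, we get $x_a,x_c\leq x_b$. The claim follows.

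The critical pair of an interval $[i,j]$ is distinguished by a vertex of $S$ lying in some $C_q$. By the claim and Lemma~\ref{lem:critical}(ii), $i\leq q\leq j$. Hence every interval contains a chosen integer.
\end{proof}

\begin{lemma}\label{lem:complete}
If the instance of \paired{} has a solution, then $G$ has a resolving set of size $k$.
\end{lemma}

\begin{proof}
Let $S$ consist of one leaf of each fork and of the centers $w_q$ of the chosen integers $q$. The selected leaf in the fork of $x$ distinguishes $x$ and the three vertices of the fork from all other vertices. It also distinguishes these four vertices from each other, except for $x$ and the second leaf, which are distinguished by the leaf of any other fork.

Suppose then that $S$ does not distinguish two distinct non-idle vertices $u,v$ of $G_0$. They have the same distance to every idle vertex. By Lemma~\ref{lem:transport} applied to the two ends of the $a$-rail, $\pos(u)=\pos(v)$. At a position between two stations, only the vertex of the $b$-rail can be non-idle. Hence $u$ and $v$ are in the same station.

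First, assume that it is the station of an interval $[i,j]$. By Lemma~\ref{lem:idle}, its non-idle vertices are the leaf and vertices of the arm or the leg to $b$. The vertices of the arm have distinct distances to $z$, all at most $\rho$, and the others are farther from $z$. The inner vertices of the leg have distinct distances to $g$. So $\{u,v\}$ is the critical pair. By Lemma~\ref{lem:critical}(ii), it is distinguished by $w_q$ for a chosen $q\in[i,j]$, a contradiction.

Now assume that it is the station of a pair. Let $w$ be its center in $S$, and let $d:=\dist(z,u)=\dist(z,v)$. By Lemma~\ref{lem:idle}, each non-idle vertex of the station is of one of three kinds:
\begin{enumerate}[(1)]
\item a vertex of the arm to $b$ or of a leg to $b$, including the centers;
\item an inner vertex of a leg to $z$;
\item a vertex of some $C_q$ at distance $t\geq1$ from $w_q$ on the leg to $a$ or $c$.
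\end{enumerate}
The first two kinds are at distance at most $2\rho$ from $z$, and the third is at distance $2\rho+t$.

If $d>2\rho$, then $u$ and $v$ are of the third kind, with the same $t\leq N$. If they are in different spiders, then $w$ is at distance $t$ from one and more than $\rho$ from the other. Otherwise, say that $u$ is on the leg to $a$ and $v$ is on the leg to $c$, and let $\lambda_a$ and $\lambda_c$ be the lengths of these legs. Then
\[
v_a=\min(\lambda_a+t,\ \lambda_c-t+2\rho)>\lambda_a-t=u_a,
\]
so the idle pole $a$ distinguishes $u$ and $v$. Both cases are contradictions.

If $d\leq 2\rho$, note that $f$ lies on a shortest path from $z$ to every vertex of the first kind, and on none to a vertex of the second kind. As $f$ is idle, $u$ and $v$ are of the same kind. Being at the same distance from $z$, they lie in different spiders, say with $u$ in the spider of $w$. Then $\dist(w,v)=\dist(w,u)=2\rho-d$, so $v$ is on a shortest path from $w$ to $z$. But a path from $w$ to $z$ that enters the other spider contains three legs, and has length at least $3\rho>2\rho$. This is again a contradiction.
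\end{proof}

\begin{lemma}\label{lem:width}
The graph $G$ has bandwidth less than $200$.
\end{lemma}

\begin{proof}
Partition the vertices into layers according to their distance from the first vertex of the $a$-rail. For $x$ in $G_0$, this distance is $\pos(x)+x_a$. Each rail therefore meets a layer at most once. A vertex at distance $t$ from the center on a leg of length $\lambda$ has
\[
x_a\leq\min(t+2\rho,\ \lambda-t+2\rho)\leq 3\rho,
\]
and the other vertices of a station also have $x_a\leq 3\rho$. As stations are $4\rho$ apart, a layer meets at most one station.

A station is a union of at most $11$ paths whose inner vertices have degree two in $G_0$, and each of them meets a layer at most twice. So a layer has at most $25$ vertices of $G_0$, and at most $25+25+50=100$ vertices of $G$. Numbering the vertices layer by layer proves the lemma.
\end{proof}

The graph $G$ is bipartite and can be built in polynomial time, and \md{} is in \NP. Lemmas~\ref{lem:paired}, \ref{lem:sound}, \ref{lem:complete}, and~\ref{lem:width} now give the following.

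\begin{theorem}\label{thm:bandwidth}
\md{} is \NP-complete on bipartite graphs of bandwidth less than $200$.
\end{theorem}

\section{Perspectives for further research}

We showed that resolving sets can be optimized, counted, and listed efficiently in proper interval graphs and bipartite permutation graphs, and that optimization is hard under a constant bound on the bandwidth. We did not optimize the exponents in Section~\ref{sec:algo}, and it would be interesting to know whether the metric dimension can be computed in linear time on these two classes. Likewise, the constant in Theorem~\ref{thm:bandwidth} is generous, and we do not know the smallest bandwidth at which the problem becomes hard.

Foucaud et al.~\cite{FMN17} also ask Question~\ref{qu:proper} for identifying codes and locating-dominating sets. Our argument does not carry over to them, because Lemma~\ref{lem:free} needs cuts to propagate beyond the neighborhood of a selected vertex. Proper circular-arc graphs are another natural target; there, cuts stop propagating on the opposite side of the circle.

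On the enumeration side, Theorem~\ref{thm:bandwidth} excludes an analogue of Theorem~\ref{thm:dag} for bounded bandwidth unless $\textsf{P}=\NP$, but it does not exclude a polynomial-delay algorithm for \minres{}. Finally, our results do not settle the cases of split, co-bipartite, and $P_5$-free graphs raised in~\cite{BDM24}.

\footnotesize
\begin{thebibliography}{DPSL17}

\bibitem[BDM24]{BDM24} B.~Bergougnoux, O.~Defrain, and F.~Mc~Inerney. Enumerating minimal solution sets for metric graph problems. In \emph{WG 2024}. Full version: arXiv:2309.17419.

\bibitem[Ben26]{Ben26} T.~Benoit. Metric Dimension is NP-complete on graphs of treewidth two. arXiv:2610.21133, 2026.

\bibitem[BFGR17]{BFGR17} R.~Belmonte, F.~V. Fomin, P.~A. Golovach, and M.~S. Ramanujan. Metric dimension of bounded tree-length graphs. \emph{SIAM J. Discrete Math.}, 31(2), 2017.

\bibitem[BL03]{BL03} A.~Brandst\"adt and V.~V.~Lozin. On the linear structure and clique-width of bipartite permutation graphs. \emph{Ars Combin.}, 67, 2003.

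\bibitem[BP21]{BP21} \'E.~Bonnet and N.~Purohit. Metric Dimension parameterized by treewidth. \emph{Algorithmica}, 83, 2021.

\bibitem[COS26]{COS26} D.~Chakraborty, S.~Ordyniak, and S.~Siebertz. Metric Dimension parameterized by bag-connected treewidth and bag-connected pathwidth. arXiv:2611.09733, 2026.

\bibitem[DPSL17]{DPSL17} J.~D\'iaz, O.~Pottonen, M.~Serna, and E.~J. van Leeuwen. Complexity of metric dimension on planar graphs. \emph{J. Comput. Syst. Sci.}, 83(1), 2017.

\bibitem[ELW15]{ELW15} L.~Epstein, A.~Levin, and G.~J. Woeginger. The (weighted) metric dimension of graphs: hard and easy cases. \emph{Algorithmica}, 72(4), 2015.

\bibitem[Epp15]{Epp15} D.~Eppstein. Metric dimension parameterized by max leaf number. \emph{J. Graph Algorithms Appl.}, 19(1), 2015.

\bibitem[FHH+15]{FHH15} H.~Fernau, P.~Heggernes, P.~van~'t Hof, D.~Meister, and R.~Saei. Computing the metric dimension for chain graphs. \emph{Inf. Process. Lett.}, 115(9), 2015.

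\bibitem[FMN+17]{FMN17} F.~Foucaud, G.~B. Mertzios, R.~Naserasr, A.~Parreau, and P.~Valicov. Identification, location-domination and metric dimension on interval and permutation graphs. II. Algorithms and complexity. \emph{Algorithmica}, 78(3), 2017.

\bibitem[GHK+18]{GHK18} P.~A. Golovach, P.~Heggernes, M.~M. Kant\'e, D.~Kratsch, S.~H. S{\ae}ther, and Y.~Villanger. Output-polynomial enumeration on graphs of bounded (local) linear MIM-width. \emph{Algorithmica}, 80(2), 2018.

\bibitem[GJ79]{GJ79} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. W.~H. Freeman, 1979.

\bibitem[GKM+23]{GKM23} E.~Galby, L.~Khazaliya, F.~Mc~Inerney, R.~Sharma, and P.~Tale. Metric Dimension parameterized by feedback vertex set and other structural parameters. \emph{SIAM J. Discrete Math.}, 37(4):2241--2264, 2023.

\bibitem[GR00]{GR00} M.~C. Golumbic and U.~Rotics. On the clique-width of some perfect graph classes. \emph{Int. J. Found. Comput. Sci.}, 11(3), 2000.

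\bibitem[HM76]{HM76} F.~Harary and R.~A. Melter. On the metric dimension of a graph. \emph{Ars Combin.}, 2, 1976.

\bibitem[KKW26]{KKW26} Y.~Kobayashi, K.~Kurita, and K.~Wasa. An ETH-based quasipolynomial lower bound for Dualization. arXiv:2610.11473, 2026.

\bibitem[KS96]{KS96} H.~Kaplan and R.~Shamir. Pathwidth, bandwidth, and completion problems to proper interval graphs with small cliques. \emph{SIAM J. Comput.}, 25(3), 1996.

\bibitem[LO93]{LO93} P.~J. Looges and S.~Olariu. Optimal greedy algorithms for indifference graphs. \emph{Comput. Math. Appl.}, 25(7), 1993.

\bibitem[LP22]{LP22} S.~Li and M.~Pilipczuk. Hardness of Metric Dimension in graphs of constant treewidth. \emph{Algorithmica}, 84(11), 2022.

\bibitem[SBS87]{SBS87} J.~Spinrad, A.~Brandst\"adt, and L.~Stewart. Bipartite permutation graphs. \emph{Discrete Appl. Math.}, 18(3), 1987.

\bibitem[Sla75]{Sla75} P.~J. Slater. Leaves of trees. \emph{Congr. Numer.}, 14, 1975.

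\bibitem[Tov84]{Tov84} C.~A. Tovey. A simplified NP-complete satisfiability problem. \emph{Discrete Appl. Math.}, 8(1), 1984.

\end{thebibliography}
\end{document}
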